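\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{top}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmIntro}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Maximal entropy and the fundamental group]{Maximal entropy of real rational surface automorphisms is not detected by the fundamental group}
\author{Claude}
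\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct real automorphisms of rational surfaces that have arbitrarily large entropy and only real periodic points, but whose growth rate on the fundamental group of the real locus is bounded by an absolute constant. These maps have maximal real entropy, and their mapping classes account for an arbitrarily small part of it. They lie in real-analytic families along which the mapping class and the complex entropy are constant while the real entropy varies. In particular, every number in $(0,1]$ is the ratio of real to complex entropy for an automorphism of a blowup of the plane at real points.
\end{abstract}

\maketitle

\section*{Introduction}

A real automorphism of a complex surface defines two dynamical systems, one on the complex points and one on the real points. A basic problem is to decide when the second carries all the entropy of the first. For rational surfaces this has been established in many examples by computing the action on the homology or on the fundamental group of the real locus. In this paper we show that the topology of the real map does not explain the phenomenon in general.

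\vspace{1ex}

Let $X$ be the blowup of $\PP^2$ at finitely many distinct real points, and let $f$ be an automorphism of $X$ defined over $\R$. Write $f_\R$ for its restriction to the closed surface $X(\R)$, and $\lambda(f)$ for the spectral radius of $f$ on $H^2(X(\C);\R)$. The growth rate on the fundamental group is
\[
\rho(f_{\R*}|_{\pi_1})=\max_{g\in G}\ \limsup_{n\to\infty}\ |f^n_{\R*}g|^{1/n},
\]
where $G$ is a finite generating set of $\pi_1(X(\R))$ and $|\cdot|$ is the word length. It depends only on the isotopy class of $f_\R$. Theorems of Bowen \cite{Bowen}, Gromov \cite{Gromov} and Yomdin \cite{Yomdin} give
\begin{equation}\tag{$*$}\label{E:chain}
\log\rho(f_{\R*}|_{H_1})\ \le\ \log\rho(f_{\R*}|_{\pi_1})\ \le\ \htop(f_\R)\ \le\ \htop(f)\ =\ \log\lambda(f).
\end{equation}
One says that $f_\R$ has \textit{maximal entropy} if $\htop(f_\R)=\htop(f)>0$.

\vspace{1ex}

Examples with maximal entropy were found by Bedford and Kim \cite{Bedford-Kim:2009}. They belong to the class of quadratic maps with an invariant cuspidal cubic, which was studied by McMullen \cite{McMullen} and Diller \cite{Diller}. Diller and Kim \cite{Diller-Kim} exhibited infinite families in this class for which all terms of \eqref{E:chain} are equal, including a map whose periodic points are all real. They asked whether maximal entropy can occur without maximal growth on homology. Kim and Klassen showed that it can, and in their examples the fundamental group recovers the missing entropy.

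\begin{thmIntro}[{\cite[Theorem A]{Kim-Klassen}}]
There are real automorphisms, with cyclic orbit data $(1,3,9)$ and $(1,4,8)$, for which
\[
0=\log\rho(f_{\R*}|_{H_1})<\log\rho(f_{\R*}|_{\pi_1})=\htop(f_\R)=\htop(f).
\]
\end{thmIntro}

Kim \cite{Kim} and Kim and Park \cite{Kim-Park} went on to describe the mapping classes of infinite families of such maps. The computations reported in \cite{Kim-Park} indicate that the growth rate on $\pi_1$ equals $\lambda(f)$ throughout the cyclic family $(1,m,n)$. To our knowledge, every automorphism in the literature that is known to have maximal entropy satisfies $\rho(f_{\R*}|_{\pi_1})=\lambda(f)$. If this always held, maximal entropy would be a property of the mapping class, and the fundamental group would provide a complete test for it. We prove that it fails, and that no lower bound for $\rho(f_{\R*}|_{\pi_1})$ which tends to infinity with $\lambda(f)$ can replace it.

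\begin{thma}
For every $\Lambda>1$ there are a blowup $X$ of $\PP^2$ at distinct real points and a real automorphism $f$ of $X$ such that every periodic point of $f$ in $X(\C)$ is real, and
\[
\htop(f_\R)=\htop(f)>\log\Lambda,\qquad \rho(f_{\R*}|_{\pi_1})\le 1152 .
\]
\end{thma}

We do not compute the action on $\pi_1$. Instead we deform $f$, through automorphisms, until most of its periodic points have left the real locus.

\begin{thmb}
For every $\Lambda>1$ there is a real-analytic family $(X_t,f_t)$, $0\le t\le1$, of real automorphisms of blowups of $\PP^2$ at distinct real points with the following properties.
\begin{itemize}
\item The number $\lambda=\lambda(f_t)$ and the mapping class of $f_{t,\R}$ do not depend on $t$, and $\lambda>\Lambda$.
\item For $0\le t\le 1/6$, all periodic points of $f_t$ are real and $\htop(f_{t,\R})=\log\lambda$.
\item $\htop(f_{1,\R})\le\log1152$.
\end{itemize}
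In particular, maximal entropy is not invariant under real deformation.
\end{thmb}

The ratio $\htop(f_\R)/\htop(f)$ has been studied in its own right. Moncet \cite{Moncet} proved that it equals $1/2$ on tori and can be arbitrarily small on K3 surfaces, and Cohen \cite{Cohen} found a K3 example where it exceeds $1/2$. Theorem B shows that rational surfaces realize every positive value, even when all the blown-up points are real.

\begin{thmc}
For every $c\in(0,1]$ there is a real automorphism $f$ of a blowup of $\PP^2$ at distinct real points with $\htop(f_\R)=c\,\htop(f)>0$. Every real number $h\ge\log1152$ is the entropy of $f_\R$ for some such $f$.
\end{thmc}

Our maps are products of two birational involutions of $\PP^1\times\PP^1$. The orbit of each base point is made to end at a fixed point of one of the involutions, so that it is finite by symmetry. This is the usual way of closing orbits of reversible maps \cite{Devaney}. It costs one condition per base point instead of two, and so leaves free parameters. Involutions that fix each other's base points were used by Blanc \cite{Blanc}, and continuous families of rational surface automorphisms with positive entropy appear in the work of Bedford and Kim \cite{Bedford-Kim:2010}. We use the free parameters to approach a singular limit in which the periodic points can be coded. This follows the idea of the anti-integrable limit \cite{Aubry} and the treatment of H\'enon horseshoes in \cite{Devaney-Nitecki, Hubbard}. The additional difficulty here is that the points of indeterminacy lie inside the region that is being coded.

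The constant $1152$ comes from a crude count. We do not know whether maximal entropy can occur with $\rho(f_{\R*}|_{\pi_1})=1$, and we do not treat the growth rate on the real locus punctured along periodic orbits.

\vspace{1ex}

Section \ref{S:background} collects the results we cite and describes a model involution with four base points. In Section \ref{S:family} we construct the family $(X_t,f_t)$ and bound $\lambda$ from below. Section \ref{S:coding} codes the periodic points by itineraries. Section \ref{S:max} shows that they are all real when $t$ is small. Section \ref{S:growth} counts the real ones at $t=1$ and proves Theorems A, B and C.

\section{Real Automorphisms and Jonqui\`eres Involutions}\label{S:background}

\subsection{Entropy and periodic points}
Besides \eqref{E:chain}, we use three known results. The first holds because the measure of maximal entropy of $f$ is supported on the closure of the set of saddle periodic points; see also \cite{BLS, Cantat:2001}.

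\begin{thm}[{\cite[Corollary 8.3]{Cantat:2014}}]\label{T:cantat}
Let $f$ be a real automorphism of a real projective surface $X$ with $\lambda(f)>1$. If all saddle periodic points of $f$ lie in $X(\R)$, then $\htop(f_\R)=\htop(f)$.
\end{thm}

\begin{thm}[\cite{Katok, Newhouse, Yomdin}]\label{T:katok}
Every $C^\infty$ diffeomorphism $g$ of a closed surface satisfies
\[
\htop(g)\le\limsup_{N\to\infty}\frac1N\log^+\#\Fix(g^N).
\]
Moreover, $\htop(g)$ depends continuously on $g$ in the $C^\infty$ topology.
\end{thm}

\begin{thm}[\cite{Earle-Hamilton}]\label{T:EH}
A holomorphic map from a bounded domain $U\subset\C^N$ into a compact subset of $U$ has exactly one fixed point.
\end{thm}

\subsection{Symmetric forms}\label{SS:forms}
By a \textit{form} we mean an expression $Auv-B(u+v)+C$, regarded as an equation of bidegree $(1,1)$ for $(u,v)\in\PP^1\times\PP^1$. Its \textit{discriminant} is $\Delta=B^2-AC$. If $\Delta\ne0$, the zero set of the form is the graph of a M\"obius involution. If $\Delta=0$ and $A\neq0$, the form equals $A(u-e)(v-e)$ with $e=B/A$, and we call $e$ its \textit{vertex}. For any form $K$, a direct calculation shows that
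\begin{equation}\label{E:disc}
c\,(u-w)(v-w)-\eps K(u,v)\quad\text{has discriminant}\quad \eps c\,K(w,w)+O(\eps^2).
\end{equation}

Let $\Phi(y;u,v)$ be a form whose coefficients are real polynomials of degree at most $k$ in $y$. Suppose that its discriminant has $2k$ distinct real zeros $y_j$, and that $A(y_j)\neq 0$. Let $e_j$ be the vertex at $y_j$. The rule
\[
\sigma(x,y)=(x',y),\qquad \Phi(y;x,x')=0,
\]
defines a birational involution of $Y=\PP^1\times\PP^1$, a \textit{Jonqui\`eres involution}. It is an automorphism of the complement of the \textit{exceptional lines} $\{y=y_j\}$. Near such a line, the equation reads
\[
(x-B/A)(x'-B/A)=\Delta/A^2,
\]
and $\Delta/A^2$ is a local coordinate in $y$. It follows that $\sigma$ lifts to an automorphism of the blowup of $Y$ at the \textit{base points} $(e_j,y_j)$. The lift exchanges the exceptional curve over $(e_j,y_j)$ with the strict transform of $\{y=y_j\}$. If $\Phi$ depends analytically on a parameter, so does the lift.

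\subsection{A model with four base points}
Both of our involutions are built from the following family.

\begin{lem}\label{L:model}
Let $e_1<e_2<e_3<e_4$ be real numbers and put $q(w)=\prod_l(w-e_l)$. For small real $\eps$ there is a real-analytic family of forms
\[
G_\eps(w;u,v)=(u-w)(v-w)-\eps K_\eps(w;u,v),\qquad K_0(w;w,w)=q(w),
\]
whose coefficients are real polynomials of degree at most $2$ in $w$, with the following properties.
\begin{enumerate}
\item For $\eps\ne0$ the discriminant of the form has four simple real zeros $w_l(\eps)$. They are analytic in $\eps$, with $w_l(0)=e_l$, and the vertex at $w_l(\eps)$ is exactly $e_l$.
\item The quadratic polynomial $w\mapsto G_\eps(w;u,v)$ has discriminant
\[
(u-v)^2+\eps D_\eps(u,v),\qquad\text{where } D_0(u,u)=4q(u).
\]
If $\eps\neq0$ and $u=v=e_l$, it has two distinct real zeros.
\item If $e_4=-e_1$ and $e_3=-e_2$, then $G_\eps(-w;-u,-v)=G_\eps(w;u,v)$.
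\end{enumerate}
\end{lem}

\begin{proof}
For $z\in\R^4$ near $(e_1,\dots,e_4)$, take
\[
K=(w-z_1)(w-z_4)\Big(uv-\tfrac12(z_2+z_3)(u+v)+z_2z_3\Big).
\]
By \eqref{E:disc}, the discriminant of $(u-w)(v-w)-\eps K$ is $\eps\big(\prod_l(w-z_l)+O(\eps)\big)$, and it has degree at most $4$ in $w$. Its zeros and the corresponding vertices are analytic in $(z,\eps)$, and both equal $z_1,\dots,z_4$ at $\eps=0$. The implicit function theorem gives a unique $z=z(\eps)$ for which the vertices are $e_1,\dots,e_4$. This proves (1). In the situation of (3), uniqueness gives $z_4=-z_1$ and $z_3=-z_2$, and the symmetry follows.

For (2), write $K=K_2w^2+K_1w+K_0'$, where the coefficients depend on $(u,v)$. The discriminant in $w$ is
\[
(u-v)^2+\eps\big(4uvK_2+2(u+v)K_1+4K_0'\big)+O(\eps^2),
\]
which gives the formula. Finally, $w_l$ is a zero of $G_\eps(\,\cdot\,;e_l,e_l)$. Substituting $B=Ae_l$ and $C=Ae_l^2$ in $\Delta'=2BB'-A'C-AC'$ gives
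\[
\Delta'(w_l)=-A(w_l)\,\partial_wG_\eps(w_l;e_l,e_l).
\]
So this zero is simple, and the other zero is real and distinct from it.
\end{proof}

As $\eps\to0$, the two zeros of $G_\eps(\,\cdot\,;u,v)$ tend to $u$ and $v$, uniformly for bounded $u,v$. We use this without further comment.

\section{A Family of Real Automorphisms}\label{S:family}

Fix an integer $L\ge6$, put $M=2^{L-3}$, and choose real numbers
\[
1>d_1>d_2>\dots>d_L>b_1>b_2>p_1>\dots>p_M>0 .
\]
Let
\[
\cB=\{\pm b_1,\pm b_2\},\qquad \cA=\{d_1,\dots,d_L\}\cup\cB\cup\{p_1,\dots,p_M\},\qquad m=\#\cA .
\]
Each point of $\cA$ has a \textit{level}:
\[
\ell(p_i)=3,\qquad \ell(d_j)=\max(j,4),\qquad \ell(\beta)=L\quad(\beta\in\cB).
\]
It also has a \textit{height} $h_a=h_a(t)$, which is the affine function of $t\in[0,1]$ with
\begin{equation}\label{E:heights}
h_a(0)=-2,\qquad
h_a(1)=\begin{cases}\frac12\big(d_{\ell(a)+1}+d_{\ell(a)+2}\big)&\text{if }\ell(a)<L,\\[2pt] -2&\text{if }\ell(a)=L.\end{cases}
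\end{equation}
Here $d_{L+1}$ means $b_1$. Note that $h_a(t)<d_4$ always, that $h_a(t)<d_{\ell(a)+1}$ if $\ell(a)<L$, and that $h_a(t)\le-3/2$ for $t\le1/6$.

We use four small positive parameters $\eps,\kappa,r,\delta$. They are chosen in this order, each one sufficiently small in terms of the previous ones and independently of $t$. The symbol $o(1)$ denotes a quantity that, for fixed $\eps$, can be made as small as we wish by the choice of $\kappa,r,\delta$.

\subsection{The involution $\tau$}
Let $G'_\kappa$ be the family given by Lemma \ref{L:model} for the four points of $\cB$, and put
\[
\Psi(x;y,y')=G'_\kappa(x;-y,y')=(x+y)(x-y')+O(\kappa).
\]
Define
\[
\tau(x,y)=(-x,y'),\qquad \Psi(x;y,y')=0 .
\]
Lemma \ref{L:model}(3) gives $\Psi(-x;y',y)=\Psi(x;y,y')$, so $\tau$ is a birational involution. For $\beta\in\cB$, let $x_\beta=\beta+O(\kappa)$ be the value of $x$ at which $G'_\kappa$ has vertex $\beta$. Then $x_{-\beta}=-x_\beta$.

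Up to changes of sign before and after, $\tau$ is a Jonqui\`eres involution for the other ruling of $Y$. Its exceptional lines are $\{x=x_\beta\}$, and its base points are
\[
Q_\beta=(x_\beta,-\beta),\qquad \beta\in\cB .
\]
On the blowup at these four points, $\tau$ is an automorphism. It exchanges the strict transform of $\{x=x_\beta\}$ with the exceptional curve over $Q_{-\beta}$.

\subsection{The involution $\sigma$}
From now on $G_\eps$ is the family given by Lemma \ref{L:model} for the points $d_1,\dots,d_4$, and $q(w)=\prod_{l\le4}(w-d_l)$. Thus $q(1)>0$, and $q>0$ on $(-\infty,d_4)$. Consider the eight-dimensional space
\[
\cH=\big\{R_1(\eta)+R_2(\eta)(u-1)(v-1)\ :\ R_i\in\R[\eta],\ \deg R_i\le3\big\}.
\]
For $a\in\cA$ let $H_a\in\cH$ and $\theta_a\in\R$, with $\theta_a=0$ unless $a\in\cB$. These will be determined in Proposition \ref{P:closing}. Put
\[
\eta_a=\theta_a+\frac{y-a}{\delta},\qquad S(y)=1-\sum_{a\in\cA}\frac{1-h_a}{1+\eta_a^2},
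\]
\begin{equation}\label{E:Phi}
\Phi(y;u,v)=G_\eps(S(y);u,v)-\eps\sum_{a\in\cA}\frac{H_a(\eta_a;u,v)}{(1+\eta_a^2)^2}.
\end{equation}
After multiplication by $\prod_a(1+\eta_a^2)^2$, this is a form with polynomial coefficients of degree at most $4m$ in $y$. Let $\sigma$ be the associated involution.

\begin{rem}
The following picture is not used in the proofs, but it explains the choices. The map $\sigma$ sends most points close to the graph $x=S(y)$, and $\tau$ sends most points $(x,y)$ close to $(-x,x)$. So $\tau\circ\sigma$ imitates the one-variable map $S$. The graph of $S$ stays near $1$, except for a narrow dip at each $a\in\cA$ that reaches down to about $h_a$. At $t=0$ every dip covers every point of $\cA$. At $t=1$ the numerous dips at the points $p_i$ cover only $d_1,\dots,d_4$, and a real orbit needs many steps to return from there to a point $p_i$.
\end{rem}

Near $a$, the function $S$ and the form $\Phi$ are modelled on
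\[
S_a(\eta)=\frac{\eta^2+h_a}{\eta^2+1},\qquad
g_a(\eta;u,v)=(1+\eta^2)^2\,G_\eps(S_a(\eta);u,v)-\eps H_a(\eta;u,v).
\]
The form $g_a$ is a polynomial of degree $4$ in $\eta$ with leading coefficient $G_\eps(1;u,v)$. Let $U_a$ be the open disk in $\C$ with center $a$ and radius $r$. Suppose that the $\theta_a$ and $H_a$ are bounded. For $a'\ne a$, the function $1/\eta_{a'}$ is $O(\delta)$ on $U_a$. The following three facts are then immediate from \eqref{E:Phi}.

\begin{itemize}
\item[(F1)] For bounded $\eta$, the form $(1+\eta^2)^2\,\Phi(a+\delta(\eta-\theta_a);u,v)$ is analytic in all of its variables and parameters at $\delta=0$, where it equals $g_a$.
\item[(F2)] For $y\in U_a$ we have $(1+\eta_a^2)^2\,\Phi=\sum_{j=0}^4c_j(y;u,v)\,\eta_a^j$. Here the $c_j$ are forms that are holomorphic in $y$ and differ by $O(\delta)$ from the coefficients of $g_a$.
\item[(F3)] For $y\in\PP^1$ outside all the $U_a$ we have $\Phi=G_\eps(1;u,v)+O(\delta/r)$.
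\end{itemize}

\begin{lem}\label{L:vertices}
Let $\eps>0$ be small, $a\in\cA$ and $t\in[0,1]$. For $H_a=0$, the discriminant of $g_a$ has eight simple real zeros, and each of $d_1,\dots,d_4$ is the vertex at two of them. The map that sends $H_a\in\cH$ to the eight vertices has invertible derivative at $H_a=0$.
\end{lem}

\begin{proof}
For $H_a=0$ the zeros are the solutions of $S_a(\eta)=w_l(\eps)$, $l=1,\dots,4$. Since $h_a<w_l(\eps)<1$, each of these equations has two simple real solutions. This proves the first statement.

For general $H_a$, divide the discriminant by $\eps$. The result is analytic at $\eps=0$, and by \eqref{E:disc} its value there is
\[
(1+\eta^2)^4\,q(S_a(\eta))+(1+\eta^2)^2R_1(\eta)+(1-h_a)^2R_2(\eta).
\]
The first term is a polynomial of degree $8$ with simple zeros. The last two terms give a linear isomorphism from $\cH$ to the polynomials of degree at most $7$. Hence, at $\eps=0$, the map from $H_a$ to the eight zeros has invertible derivative at $H_a=0$. At $\eps=0$ the vertex at a zero $\eta$ is $S_a(\eta)$, and $S_a'(\eta)\ne0$ there. So the map to the vertices has invertible derivative at $\eps=0$. By continuity the same holds for small $\eps$, uniformly in $t$.
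\end{proof}

By (F1), for small $H_a$ and $\delta$ these zeros give $8m$ distinct real zeros of the discriminant of $\Phi$. Hence $\sigma$ is a Jonqui\`eres involution as in \S\ref{SS:forms}, with $k=4m$. It has eight base points near each line $\{y=a\}$.

\subsection{Closing the orbits of the base points}
Put $J=L-3$.

\begin{prop}\label{P:closing}
Fix a small $\eps>0$. For all sufficiently small $\kappa,\delta>0$, one can choose $H_a$ and $\theta_a$, analytic in $t\in[0,1]$, such that $\theta_a$ is bounded, $H_a\to0$ uniformly as $(\kappa,\delta)\to0$, and the following hold.
\begin{enumerate}
\item Each $Q_\beta$ is fixed by $\sigma$.
\item Each base point $P_0$ of $\sigma$ begins a sequence of real points
\[
P_0\overset{\tau}{\longleftrightarrow}P_1\overset{\sigma}{\longleftrightarrow}P_2\overset{\tau}{\longleftrightarrow}\cdots\overset{\tau}{\longleftrightarrow}P_{2J-1},\qquad \sigma(P_{2J-1})=P_{2J-1}.
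\]
\item The points $Q_\beta$ and the points of all these sequences are distinct and depend analytically on $t$. Let $\cP$ be the set that they form. The only points of $\cP$ on the exceptional lines of $\sigma$ are the base points of $\sigma$, and the same holds for $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(y,y')$ near a pair $(a,a')\in\cA^2$ with $a+a'\ne0$, let $\xi^+(y,y')$ be the zero of $\Psi(\,\cdot\,;y,y')$ near $y'$. It is analytic in $(y,y',\kappa)$, and it equals $y'$ at $\kappa=0$.

Consider a base point $(e,y_0)$ of $\sigma$, with $y_0$ near $a$ and $e$ near $d_l$. Both coordinates are analytic functions of the parameters. Put
\[
(a_0,a_1,\dots,a_J)=(a,d_l,d_5,d_6,\dots,d_L).
\]
For this base point introduce real unknowns $\zeta_1,\dots,\zeta_J$, and set
\[
y_k=a_k+\delta\zeta_k\quad(1\le k\le J),\qquad x_k=\xi^+(y_k,y_{k+1})\quad(0\le k<J).
\]
We impose the equations
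\begin{equation}\label{E:closing}
\begin{aligned}
&e=x_0,\\
&\Phi(y_k;-x_{k-1},x_k)=0\qquad(1\le k<J),\\
&\Phi(y_J;-x_{J-1},-x_{J-1})=0
\end{aligned}
\end{equation}
for every base point of $\sigma$, together with the four equations
\begin{equation}\label{E:closingQ}
\Phi(-\beta;x_\beta,x_\beta)=0\qquad(\beta\in\cB).
\end{equation}
The unknowns are all the $H_a$, all the $\zeta_k$, and the four numbers $\theta_{-\beta}$. There are as many unknowns as equations. Clear denominators as in (F1). The system is then analytic at $\kappa=\delta=0$, where it becomes
\[
e=d_l,\qquad g_{a_k}(\zeta_k;-a_k,a_{k+1})=0,\qquad g_{d_L}(\zeta_J;-d_L,-d_L)=0,\qquad g_{-\beta}(\theta_{-\beta};\beta,\beta)=0 .
\]

The equations $e=d_l$ involve only the $H_a$. By Lemma \ref{L:vertices}, they are solved by $H_a=0$, with invertible Jacobian. With $H_a=0$, each remaining equation holds if the relevant function $S_a$ takes the value $w$, where $w$ is a zero of the relevant polynomial $G_\eps(\,\cdot\,;u,v)$. In the second group of equations we take the zero near $a_{k+1}$. In the last two groups the zeros are real and distinct by Lemma \ref{L:model}(2), because $q(-d_L)>0$ and $q(\beta)>0$, and we take the larger one. In every case $w$ is simple, and \eqref{E:heights} gives $h_a(t)<w<1$ for all $t$. The positive solution of $S_a(\eta)=w$ is therefore a simple solution of the equation, and it is analytic in $t$.

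The Jacobian of the whole system is block triangular with invertible diagonal blocks. The implicit function theorem, applied along the compact interval $0\le t\le1$, gives a real-analytic solution for small $\kappa$ and $\delta$. Put
\[
P_{2k}=(x_k,y_k),\qquad P_{2k+1}=(-x_k,y_{k+1})\qquad(0\le k<J).
\]

On the exceptional lines of $\sigma$, the function $S$ takes values near $d_1,\dots,d_4$. At $y_1,\dots,y_J$ and at $-\beta$, its values are near $d_5,\dots,d_L$, $-d_L$ or $\beta$. So the points $Q_\beta$, and the points $P_j$ with $j>0$, are not on exceptional lines of $\sigma$. The first coordinate of each $P_j$ is near some $\pm d_i$, so $P_j$ is not on an exceptional line of $\tau$. In particular, $P_j\neq Q_\beta$. Equations \eqref{E:closing} and \eqref{E:closingQ} now give (1) and (2).

It remains to show that the $P_j$ are distinct. Suppose that $P_j=P'_{j'}$ with $j\le j'$, where the two points belong to the same sequence or to different ones. The sign of the first coordinate shows that $j$ and $j'$ have the same parity. Applying $\tau$ and $\sigma$ alternately, we obtain $P_0=P'_{j'-j}$. This point is on an exceptional line of $\sigma$, so $j'=j$ and the two sequences are the same.
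\end{proof}

Let $\pi:X_t\to Y$ be the blowup along $\cP$. Each of $\sigma$ and $\tau$ is an automorphism of the blowup at its own base points, and it permutes the other points of $\cP$. So both lift to real involutions of $X_t$, which we denote by the same letters. We define
\[
f_t=\tau\circ\sigma:X_t\to X_t .
\]
This is a real-analytic family of real automorphisms.

The two rulings through a point $Q_\beta$ contain no other point of $\cP$. Their strict transforms are therefore disjoint real $(-1)$-curves. Contracting them, together with the exceptional curves over $\cP\setminus\{Q_\beta\}$, exhibits $X_t$ as a blowup of $\PP^2$ at distinct real points.

\subsection{The entropy of the complex map}

\begin{prop}\label{P:lambda}
The number $\lambda(f_t)$ is independent of $t$, and $\lambda(f_t)\ge4m>2^{L-1}$.
\end{prop}

\begin{proof}
The action on integral cohomology is constant in a continuous family. Let $F$ be the class of a line $\{y=\text{const}\}$, and let $E_P$ be the class of the exceptional curve over $P$. Put
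\[
\nu=4mF-\sum_PE_P ,
\]
where $P$ runs over the $8m$ base points of $\sigma$. Since $\sigma F=F$ and $\sigma E_P=F-E_P$, we have $\sigma\nu=-\nu$. Also $\nu^2=-8m$.

The polynomial $\Psi$ has degree two in $x$, so $F\cdot\tau F=2$. The classes $\tau E_P=E_{\tau P}$ are orthogonal to $F$ and to the classes $E_P$. It follows that $\nu\cdot\tau\nu=32m^2$.

Consider the hyperbolic space of lines in $H^2(X_t(\C);\R)$ on which the intersection form is positive. The hyperplanes $\nu^\perp$ and $(\tau\nu)^\perp$ are at distance $\operatorname{arccosh}(32m^2/8m)=\operatorname{arccosh}(4m)$ from each other. The fixed sets of the involutions $\sigma$ and $\tau\sigma\tau$ are nonempty totally geodesic subspaces of these two hyperplanes. They therefore have a common perpendicular, of length $d\ge\operatorname{arccosh}(4m)$. Each involution reflects the geodesic that contains this perpendicular. So $f_t^2=(\tau\sigma\tau)\sigma$ translates that geodesic by $2d$, and $\lambda(f_t)=e^d\ge4m$.
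\end{proof}

\section{Periodic Points and Itineraries}\label{S:coding}

We write $f=f_t$. For $p\in X_t(\C)$, define $x_n,y_n\in\PP^1$ by $\pi(\sigma f^np)=(x_n,y_n)$. Then $\pi(f^np)=(-x_{n-1},y_n)$. The equations that define $\sigma$ and $\tau$ hold on a dense subset of $X_t$, hence everywhere. Thus
\begin{equation}\label{E:orbit}
\Phi(y_n;-x_{n-1},x_n)=0,\qquad \Psi(x_n;y_n,y_{n+1})=0\qquad(n\in\Z),
\end{equation}
where denominators are cleared and homogeneous coordinates are used when needed.

\begin{lem}\label{L:injective}
A point $p\in X_t(\C)$ is determined by the sequence $(x_n,y_n)_{n\in\Z}$.
\end{lem}

\begin{proof}
The sequence determines the projections to $Y$ of $p,\sigma p,\tau\sigma p,\dots$. If one of these is not in $\cP$, then it has a single preimage under $\pi$, and $p$ is determined.

Otherwise, the projections move along the sequences of Proposition \ref{P:closing}, and turn back at a fixed point of $\sigma$. After finitely many steps they reach a base point of the involution that is to be applied next. The following point of the orbit lies on the strict transform of a specified exceptional line, and it also lies over $\cP$. By Proposition \ref{P:closing}(3), there is only one such point.
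\end{proof}

\subsection{The local equations}
In addition to the disks $U_a$, $a\in\cA$, we need the rectangle
\[
U_{-1}=\{y\in\C:\ |\operatorname{Re}y+1|<\eps^{1/3},\ |\operatorname{Im}y|<\eps^{2/3}\}.
\]
Let $\cA'=\cA\cup\{-1\}$ be the set of \textit{labels}, and put $\ell(-1)=L$. We also use the closed disks
\[
W_a=\overline{U_a}\quad(a\in\cA),\qquad W_{-1}=\{|y+1|\le2\eps^{1/3}\}\supset U_{-1}.
\]

For $(y,y')\in W_a\times W_{a'}$, the polynomial $\Psi(\,\cdot\,;y,y')$ has two distinct zeros $\xi^+(y,y')$ and $\xi^-(y,y')$. They are holomorphic, they are real for real arguments, and they can be named so that
\begin{equation}\label{E:xi}
\xi^+(y,y')=y'+o(1),\qquad \xi^-(y,y')=-y+o(1).
\end{equation}
This is clear if $a+a'\ne0$. If $a+a'=0$, then $a'\in\cB$, and Lemma \ref{L:model}(2) gives two distinct real zeros at $(y,y')=(a,a')$. They persist because $r$ is small in terms of $\kappa$, and either naming satisfies \eqref{E:xi}.

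Fix labels $a_-,a,a_+$ and signs $s_-,s_+$. Eliminating the $x_n$ from \eqref{E:orbit} leads to the equation
\begin{equation}\label{E:local}
\Phi(y;u,v)=0,\qquad u=-\xi^{s_-}(y_-,y),\quad v=\xi^{s_+}(y,y_+),
\end{equation}
for $(y_-,y,y_+)\in W_{a_-}\times W_a\times W_{a_+}$. By \eqref{E:xi}, up to an error $o(1)$,
\begin{equation}\label{E:entries}
u=\begin{cases}y_-&\text{if }s_-=-,\\-y&\text{if }s_-=+,\end{cases}
\qquad\qquad
v=\begin{cases}y_+&\text{if }s_+=+,\\-y&\text{if }s_+=-.\end{cases}
\end{equation}

\begin{lem}\label{L:branches}
Let $t\in[0,1/6]\cup\{1\}$. For $(y_-,y_+)\in U_{a_-}\times U_{a_+}$, the solutions $y\in U_a$ of \eqref{E:local} are the values of at most four holomorphic functions $\varphi(y_-,y_+)$. Each of these \textup{branches} takes values in a compact subset of $U_a$. Moreover:
\begin{enumerate}
\item If $a=-1$, then every solution of \eqref{E:local} in $W_{a_-}\times W_{-1}\times W_{a_+}$ has $y\in U_{-1}$.
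\item If $t\le1/6$, then every branch is real at real points.
\item Suppose that $t=1$, that $\ell(a)<L$, and that \eqref{E:local} has a real solution in $U_{a_-}\times U_a\times U_{a_+}$. Put $I=\{d_1,\dots,d_{\ell(a)+1}\}$. Then either $s_+=+$ and $a_+\in I$, or $s_-=-$ and $a_-\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $a=-1$. By (F3), equation \eqref{E:local} differs by $o(1)$ from
\[
G_\eps(1;u,v)=(u-1)(v-1)-\eps K_\eps(1;u,v)=0,
\]
with $u,v$ as in \eqref{E:entries}. The points $y_\pm$ stay at a distance from $1$ that is bounded below independently of $\eps$. There are three possibilities for this limiting equation.
\begin{itemize}
\item If $(u,v)=(y_-,y_+)$, it has no solution.
\item If exactly one of $u,v$ is $-y$, it has one simple solution, $y=-1+O(\eps)$.
\item If $u=v=-y$, it has two simple real solutions, $y=-1\pm\sqrt{\eps q(1)}+O(\eps)$.
\end{itemize}
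All these solutions lie in a compact subset of $U_{-1}$, and they are real when $y_\pm$ are real. By Rouch\'e's theorem, \eqref{E:local} has exactly one solution near each of them and no other solution in $W_{-1}$. These solutions are simple, so they are holomorphic in $(y_-,y_+)$. Since \eqref{E:local} is invariant under conjugation, they are real at real points. This proves the lemma for $a=-1$.

Now let $a\in\cA$, and put $T=\cA\cup(-\cA)\cup\overline{U_{-1}}$. We claim that for $u_0,v_0\in T$, the polynomial $G_\eps(\,\cdot\,;u_0,v_0)$ has two distinct zeros, and that these are real when $u_0$ and $v_0$ are real. If $u_0$ and $v_0$ lie in different components of $T$, this holds because the zeros are close to $u_0$ and $v_0$. In the other cases we use Lemma \ref{L:model}(2).
\begin{itemize}
\item If $u_0=v_0\in\{d_1,\dots,d_4\}$, the claim is the last assertion of that statement.
\item If $u_0=v_0$ is any other isolated point of $T$, then $q(u_0)>0$, so the discriminant is positive.
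\item If $u_0,v_0\in\overline{U_{-1}}$, then $\operatorname{Re}\,(u_0-v_0)^2\ge-4\eps^{4/3}$, while $\operatorname{Re}D_\eps(u_0,v_0)\ge 2q(-1)>0$ for small $\eps$. So the discriminant has positive real part.
\end{itemize}
This proves the claim.

For the values of $t$ under consideration, $T$ stays away from $1$ and from $h_a$. Hence so do the two zeros $w$. It follows that for $H_a=0$, the polynomial $g_a(\eta;u_0,v_0)$ has degree four and has the four distinct zeros
\begin{equation}\label{E:eta}
\eta=\pm\sqrt{\frac{w-h_a}{1-w}} .
\end{equation}
This holds uniformly on the compact set $T\times T$.

By \eqref{E:entries}, the pair $(u,v)$ in \eqref{E:local} is within $o(1)$ of a pair $(u_0,v_0)\in T\times T$ that does not depend on $y$. Namely, $u_0=-a$ if $s_-=+$. If $s_-=-$, then $u_0=a_-$ when $a_-\in\cA$, and $u_0=y_-$ when $a_-=-1$. The definition of $v_0$ is similar. Since $H_a=o(1)$, fact (F2) puts \eqref{E:local} in the form $\sum_{j=0}^4\tilde c_j\eta_a^j=0$. Here the $\tilde c_j$ are holomorphic functions of $(y_-,y,y_+)$, and they are within $o(1)$ of the coefficients of the polynomial just considered.

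Thus every solution has $\eta_a$ close to one of the values \eqref{E:eta}. By Rouch\'e's theorem there is exactly one solution near each of these values, and it is simple. As $U_{a_-}\times U_{a_+}$ is simply connected, these solutions define four holomorphic branches. They take values within $O(\delta)$ of $a$, and so in a compact subset of $U_a$.

Let $y_\pm$ be real. A value \eqref{E:eta} is then real if $w>h_a$, and it is imaginary and bounded away from $0$ if $w<h_a$. By invariance under conjugation, the corresponding solution of \eqref{E:local} is real exactly when $w>h_a$. If $t\le1/6$, then $h_a\le-3/2$, so this always holds. That proves (2). In the situation of (3), a real solution requires $u_0>h_a$ or $v_0>h_a$. The real points of $T$ that exceed $h_a(1)$ are exactly the points of $I$. Since $-a<0$ is not one of them, (3) follows.
\end{proof}

\subsection{Localization of the periodic points}

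\begin{lem}\label{L:localization}
For every $t$, the map $f$ has a real attracting fixed point $P_{sink}$, which depends continuously on $t$, and a real repelling fixed point $P_{source}=\sigma(P_{sink})$. If $t\in[0,1/6]\cup\{1\}$, then every other periodic point of $f$ has $y_n\in\bigcup_{a\in\cA'}U_a$ for all $n$.
\end{lem}

\begin{proof}
The bidisk
\[
\cD=\{|x+1|<\eps^{1/3},\ |y-1|<\eps^{1/3}\}
\]
contains no point of $\cP$, so we regard it as a subset of $X_t$. For $(x,y)\in\cD$, fact (F3) gives $\sigma(x,y)=(x',y)$ with $x'=1+O(\eps)$. Since $x'+y$ is near $2$, we then have $\tau(x',y)=(-x',x'+O(\kappa))$. Thus $f$ maps $\cD$ into an $O(\eps)$-neighborhood of its center. By Theorem \ref{T:EH}, applied to the iterates of $f$, the bidisk contains exactly one periodic point $P_{sink}$, and it is fixed. It is attracting by the Schwarz lemma, so it varies continuously with $t$, and it is real by uniqueness. Since $\sigma f\sigma=f^{-1}$, the point $\sigma(P_{sink})$ is a repelling fixed point.

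Let $p$ be any other periodic point. Write $z\approx z'$ when the spherical distance between $z$ and $z'$ is $O(\sqrt\eps)$. In homogeneous coordinates of unit length, the absolute value of $(x+y)(x-y')$ is comparable to the product of the spherical distances from $x$ to $-y$ and to $y'$. So the second equation in \eqref{E:orbit} gives, for every $n$,
\begin{equation}\label{E:either}
x_n\approx y_{n+1}\quad\text{or}\quad x_n\approx-y_n .
\end{equation}

Suppose that $y_n$ lies in none of the disks $U_a$, $a\in\cA$. In the same way, (F3) and the first equation in \eqref{E:orbit} give $x_n\approx1$ or $x_{n-1}\approx-1$. By \eqref{E:either}, one of the following holds.
\begin{itemize}
\item $x_n\approx1$ and $y_{n+1}\approx1$. Then $f^{n+1}p\in\cD$, so $p=P_{sink}$.
\item $x_{n-1}\approx-1$ and $y_{n-1}\approx1$. Then the periodic point $\sigma f^{n-1}p$ lies in $\cD$, so $p=P_{source}$.
\item $y_n\approx-1$.
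\end{itemize}
The first two cases are excluded. Hence every $y_n$ lies in $W_{-1}$ or in some $U_a$ with $a\in\cA$. Consequently $x_n=\xi^\pm(y_n,y_{n+1})$ for all $n$, and each triple $(y_{n-1},y_n,y_{n+1})$ solves an equation \eqref{E:local}. Lemma \ref{L:branches}(1) now shows that every $y_n$ in $W_{-1}$ lies in $U_{-1}$.
\end{proof}

\subsection{Itineraries}
Let $t\in[0,1/6]\cup\{1\}$, and let $p\in\Fix(f^N)$ be different from $P_{sink}$ and $P_{source}$. By the last two lemmas, there are labels $a_n$, signs $s_n$ and branches $\varphi_n$, indexed by $n\in\Z/N\Z$, such that
\[
y_n\in U_{a_n},\qquad x_n=\xi^{s_n}(y_n,y_{n+1}),\qquad y_n=\varphi_n(y_{n-1},y_{n+1}).
\]
Here $\varphi_n$ is a branch for the labels $a_{n-1},a_n,a_{n+1}$ and the signs $s_{n-1},s_n$. We call $(a_n,s_n,\varphi_n)_n$ the \textit{itinerary} of $p$.

\begin{prop}\label{P:coding}
Two points of $\Fix(f^N)\setminus\{P_{sink},P_{source}\}$ with the same itinerary are equal.
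\end{prop}

\begin{proof}
The map $(y_n)_n\mapsto(\varphi_n(y_{n-1},y_{n+1}))_n$ sends the bounded domain $\prod_nU_{a_n}$ holomorphically into a compact subset of itself. By Theorem \ref{T:EH} it has only one fixed point. So the itinerary determines the $y_n$, and then the $x_n$. By Lemma \ref{L:injective}, it determines the point.
\end{proof}

\section{Maximum Entropy}\label{S:max}

\begin{prop}\label{P:max}
For $0\le t\le1/6$, every periodic point of $f_t$ in $X_t(\C)$ is real, and
\[
\htop(f_{t,\R})=\htop(f_t)=\log\lambda(f_t).
\]
\end{prop}

\begin{proof}
The points $P_{sink}$ and $P_{source}$ are real. Let $p$ be any other periodic point. Its complex conjugate $\bar p$ is periodic with the same period, and has the sequence $(\bar x_n,\bar y_n)$.

The domains $U_a$ are convex and invariant under conjugation. The functions $\xi^\pm$ are real at real points, and by Lemma \ref{L:branches}(2) so are all the branches. These functions therefore commute with conjugation. Hence $\bar p$ has the same itinerary as $p$, and Proposition \ref{P:coding} gives $\bar p=p$. The equality of entropies follows from Theorem \ref{T:cantat} and Proposition \ref{P:lambda}.
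\end{proof}

\section{The Growth Rate of the $\pi_1$-Action}\label{S:growth}

At $t=1$, Lemma \ref{L:branches}(3) restricts the itineraries of the real periodic points. The resulting bound does not depend on $L$.

\begin{prop}\label{P:count}
For $N\ge3$, the map $f_1^N$ has at most $2+L\cdot1152^N$ real fixed points. Consequently $\htop(f_{1,\R})\le\log1152$.
\end{prop}

\begin{proof}
Once the labels $(a_n)$ are fixed, there are at most $2^N$ choices of signs and $4^N$ choices of branches. By Proposition \ref{P:coding}, it suffices to show that the itineraries of real points use at most $L\cdot144^N$ sequences of labels.

Take such an itinerary and put $\ell_n=\ell(a_n)$. Call an index $n\in\Z/N\Z$ \textit{low} if $\ell_n<L$. By Lemma \ref{L:branches}(3), we can draw an arrow from each low index $n$ to a neighbor $n^*=n\pm1$ in such a way that
\begin{itemize}
\item $s_n=+$ if $n^*=n+1$, and $s_{n-1}=-$ if $n^*=n-1$;
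\item $a_{n^*}\in\{d_1,\dots,d_{\ell_n+1}\}$, and hence $4\le\ell_{n^*}\le\ell_n+1$.
\end{itemize}
By the first property, two adjacent indices never point at each other. So a path of arrows never changes direction, and a low index receives at most one arrow. There are thus two possibilities. Either the arrows form a single cycle through all $N$ indices, or the low indices are partitioned into maximal strings
\[
n_1\to n_2\to\dots\to n_k\to n_k^*,\qquad \ell_{n_k^*}=L .
\]

Put $\omega_n=\ell_n+1-\ell_{n^*}\ge0$ if $n$ is low, and $\omega_n=0$ otherwise. Along a string,
\begin{equation}\label{E:string}
0\le\omega_{n_1}+\dots+\omega_{n_k}=k+\ell_{n_1}-L\le k .
\end{equation}
Along a full cycle the sum is $N$. In either case $\sum_n\omega_n\le N$. So there are at most $\binom{2N}{N}\le4^N$ possible sequences $(\omega_n)$, and there are at most $3^N$ patterns of arrows. These data determine all the levels, once $\ell_0$ is also given in the case of a full cycle. Hence there are at most $L\cdot12^N$ sequences of levels.

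A level other than $3$ is shared by at most six labels, while level $3$ is shared by $M=2^{L-3}$ labels. An index of level $3$ receives no arrow, so it is the first index of a string. By \eqref{E:string}, that string has $k\ge L-3$. At most $N/(L-3)$ indices can therefore have level $3$. It follows that a sequence of levels comes from at most
\[
6^NM^{N/(L-3)}=12^N
\]
sequences of labels. This gives the bound $L\cdot144^N$. The entropy estimate follows from Theorem \ref{T:katok}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $L\ge6$ with $2^{L-1}>\Lambda$, and take the family $(X_t,f_t)$ of Section \ref{S:family}. The points of $\cP$ remain real and distinct for all $t$. So the surfaces $X_t(\R)$ form a smooth fiber bundle over $[0,1]$. In a trivialization, the maps $f_{t,\R}$ become a smooth path of diffeomorphisms of one closed surface. In particular, their mapping class is constant. The remaining statements are Propositions \ref{P:lambda}, \ref{P:max} and \ref{P:count}.
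\end{proof}

\begin{proof}[Proof of Theorem A]
Take $f=f_0$ in the family of Theorem B. All its periodic points are real, and $\htop(f_\R)=\htop(f)>\log\Lambda$. We base the fundamental groups at $P_{sink}$. The isotopy identifies the actions of $f_{0,\R}$ and $f_{1,\R}$ on $\pi_1$. Bowen's inequality in \eqref{E:chain}, applied to $f_1$, gives
\[
\log\rho(f_{0,\R*}|_{\pi_1})=\log\rho(f_{1,\R*}|_{\pi_1})\le\htop(f_{1,\R})\le\log1152 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
In the family of Theorem B, the function $t\mapsto\htop(f_{t,\R})$ is continuous by Theorem \ref{T:katok}. So it takes every value between $\log1152$ and $\log\lambda$, while $\htop(f_t)=\log\lambda$ for all $t$. For the first statement, choose $\Lambda$ with $c\log\Lambda\ge\log1152$. For the second, choose $\Lambda=e^h$.
\end{proof}

\end{document}
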